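# Extra invariance of shift-invariant spaces by removing the fractional part

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anastasio, Cabrelli and Paternostro proved that a shift-invariant subspace of $L^2(\mathbb R^d)$ is invariant under a closed group $M\supseteq\mathbb Z^d$ if and only if it is stable under certain Fourier cutoffs. We give a short self-contained proof. Once a periodic unimodular factor is removed, translations by $M$ become diagonal operators, and the cutoffs are the projections onto their joint eigenspaces. No structure theory of $M$ or of $M$-invariant spaces is needed.

## 1. The theorem

Write $t_xf=f(\cdot-x)$ and $e_x(\xi)=e^{-2\pi i\langle x,\xi\rangle}$, so that $\widehat{t_xf}=e_x\hat f$. A closed subspace $S\subseteq L^2(\mathbb R^d)$ is *$M$-invariant* if $t_mS\subseteq S$ for all $m\in M$. It is *shift-invariant* if it is $\mathbb Z^d$-invariant.

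Let $M$ be a subgroup of $\mathbb R^d$ containing $\mathbb Z^d$, and put
$$M^*=\{\xi\in\mathbb R^d:\langle m,\xi\rangle\in\mathbb Z\text{ for all }m\in M\}\subseteq\mathbb Z^d .$$
Let $\mathcal N$ be any set of representatives of $\mathbb Z^d/M^*$. Let $\Omega$ be any measurable set whose $\mathbb Z^d$-translates partition $\mathbb R^d$. The countably many sets
$$B_\sigma=\Omega+\sigma+M^*,\qquad\sigma\in\mathcal N,$$
then partition $\mathbb R^d$. Define $f^\sigma$ by $\widehat{f^\sigma}=\chi_{B_\sigma}\hat f$, and put $U_\sigma=\{f^\sigma:f\in S\}$.

**Theorem 1.** *For a shift-invariant space $S$, the following are equivalent.*

*(i) $S$ is $M$-invariant.*

*(ii) $U_\sigma\subseteq S$ for every $\sigma\in\mathcal N$.*

*In that case each $U_\sigma$ is closed and $M$-invariant, and $S$ is the orthogonal direct sum $\bigoplus_{\sigma\in\mathcal N}U_\sigma$.*

This is the main theorem of Anastasio, Cabrelli and Paternostro [2, Theorem 5.1]. It is stated there for closed $M$ and for particular choices of $\Omega$ and $\mathcal N$.

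### Previous proofs

The case $d=1$ is due to Aldroubi, Cabrelli, Heil, Kornelson and Molter [1]. For general $M$, the proofs I know all obtain (i)⇒(ii) from an auxiliary theorem: *an $M$-invariant space is stable under all bounded $M^*$-periodic Fourier multipliers.*

- The original proof [2] first puts $M$ in a normal form, using duality and invariant factors. It then proves Fourier uniqueness on $\mathbb T^q\times\mathbb R^{d-q}$, computes the projection onto a principal $M$-invariant space, and characterizes such spaces.
- The shortest proof I know of the full theorem is the same authors' proof for locally compact abelian groups [3]. It avoids the normal form. Instead, it invokes the theory of range functions for the possibly nondiscrete group $M$ to characterize principal $M$-invariant spaces.
- Tessera and Wang [8, Theorem 2.1] give a short proof of an equivalent rank criterion for finitely generated spaces. They take the multiplier descriptions for both groups as known.
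- The extension to group actions in [7] follows the scheme of [2].

### What is new

The proof below neither uses nor reproves the auxiliary theorem for $M$. It replaces it by the one-line computation (3), and the only fact it needs about $M^*$ is its definition. There is no duality theorem, normal form, range function, description of principal spaces, or integration over $M$ or $\mathbb R^d/M^*$. Beyond elementary Hilbert space theory, the only inputs are Plancherel's theorem and the uniqueness of Fourier coefficients in $L^1(\mathbb T^d)$.

Step 1 is classical; see [5, 6]. The observation that $e_m$ agrees on each $B_\sigma$ with a periodic function is used in [2, Lemma 5.3] to prove (ii)⇒(i). The new point is that a single *invertible* periodic factor serves for all $\sigma$ at once. Dividing by it is reversible, so both implications reduce to linear algebra.

Section 2 is the entire proof. Section 3 contains consequences, none of which is needed for Theorem 1.

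## 2. Proof of Theorem 1

Let $V=\{\hat f:f\in S\}$, and let $P$ be the orthogonal projection onto $V$. We identify a bounded function with the operator of multiplication by it, and write $Q_\sigma=\chi_{B_\sigma}$. Thus (i) says that $e_mV\subseteq V$ for all $m\in M$, and (ii) says that $Q_\sigma V\subseteq V$ for all $\sigma$. Every $F\in L^2$ is the orthogonal sum $\sum_\sigma Q_\sigma F$.

**Step 1. If $p$ is bounded, measurable and $\mathbb Z^d$-periodic, then $pV\subseteq V$.**

Let $F\in V$ and $G\in V^\perp$. Since $F\overline G$ is integrable, $h=\sum_{k\in\mathbb Z^d}(F\overline G)(\cdot+k)$ belongs to $L^1(\mathbb T^d)$. For every such $p$,
$$\langle pF,G\rangle=\int_{[0,1)^d}p\,h .$$
The left side vanishes when $p=e_k$ with $k\in\mathbb Z^d$. So all Fourier coefficients of $h$ vanish, and $h=0$. Hence the left side vanishes for every $p$, which gives $pF\in V^{\perp\perp}=V$.

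**Step 2. Remove the fractional part.**

Write each $\xi\in\mathbb R^d$ uniquely as $\xi=\{\xi\}+[\xi]$, with $\{\xi\}\in\Omega$ and $[\xi]\in\mathbb Z^d$. For $x\in\mathbb R^d$,
$$e_x=p_xD_x,\qquad\text{where}\quad p_x(\xi)=e_x(\{\xi\}),\quad D_x(\xi)=e_x([\xi]).$$
Step 1 applies to both $p_x$ and $1/p_x=\overline{p_x}$, so $p_xV=V$. Therefore
$$e_xV\subseteq V\iff D_xV\subseteq V.\tag{1}$$
On $B_\sigma$ we have $[\xi]\in\sigma+M^*$. So for $m\in M$ the function $D_m$ is constant there:
$$D_mQ_\sigma=Q_\sigma D_m=e_m(\sigma)\,Q_\sigma.\tag{2}$$

**Step 3. Compare eigenvalues.**

*(ii)⇒(i).* For $F\in V$ and $m\in M$, equation (2) gives $D_mF=\sum_\sigma e_m(\sigma)Q_\sigma F\in V$. Now apply (1).

*(i)⇒(ii).* Let $m\in M$. By (1), both $D_m$ and its adjoint $D_{-m}$ preserve $V$, so $D_m$ commutes with $P$. By (2),
$$e_m(\tau)\,Q_\tau PQ_\sigma=Q_\tau D_mPQ_\sigma=Q_\tau PD_mQ_\sigma=e_m(\sigma)\,Q_\tau PQ_\sigma.\tag{3}$$
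If $\sigma\ne\tau$ in $\mathcal N$, then $\sigma-\tau\notin M^*$. This means that $e_m(\sigma)\neq e_m(\tau)$ for some $m\in M$, and so $Q_\tau PQ_\sigma=0$. Summing over either index gives
$$Q_\sigma P=Q_\sigma PQ_\sigma=PQ_\sigma .$$
Hence $Q_\sigma V\subseteq V$.

Finally, suppose (i) and (ii) hold. Then $Q_\sigma V=V\cap L^2(B_\sigma)$. These subspaces of $V$ are closed, mutually orthogonal, and preserved by $e_m$ for each $m\in M$. Their orthogonal sum is $V$, because $F=\sum_\sigma Q_\sigma F$. ∎

**Remark.** The same proof works for a uniform lattice $H$ in a second countable locally compact abelian group $G$, which is the setting of [3]. Replace $\mathbb Z^d$ by $H$ for translations and by its annihilator $H^*$ for frequencies. Step 1 then uses uniqueness of Fourier coefficients on the compact group $\widehat G/H^*\cong\widehat H$.

## 3. Consequences

We first recover the other principal results of [2], and then give a quantitative form of Theorem 1. The notation is that of Section 2.

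### 3.1. The full invariance group

Put $I(S)=\{x\in\mathbb R^d:t_xS\subseteq S\}$ and $R_k=\chi_{\Omega+k}$. The following formula makes explicit the fact that $I(S)$ is a closed group [2, Proposition 2.1].

**Proposition 2.** *For a shift-invariant space $S$,*
$$I(S)=\{x:\ \langle x,k-l\rangle\in\mathbb Z\ \text{ for all }k,l\in\mathbb Z^d\text{ with }R_kPR_l\ne0\}.$$

*Proof.* Let $x\in I(S)$. By compactness of $\mathbb T^d$, there are integers $n_j\ge1$ and vectors $k_j\in\mathbb Z^d$ with $n_jx-k_j\to0$. The points $(n_j-1)x-k_j$ lie in $I(S)$ and tend to $-x$. Since translation is continuous in $L^2$ and $S$ is closed, $-x\in I(S)$.

By (1), it follows that $x\in I(S)$ if and only if $D_x$ commutes with $P$. Now
$$R_k(D_xP-PD_x)R_l=\bigl(e_x(k)-e_x(l)\bigr)R_kPR_l ,$$
and the commutator is zero exactly when all these blocks are zero. ∎

The next result uses the standard duality $(M^*)^*=M$ for closed subgroups of $\mathbb R^d$.

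**Corollary 3** ([2, Section 6]). *For every closed subgroup $M\supseteq\mathbb Z^d$, there is a shift-invariant space $S$ with $I(S)=M$.*

*Proof.* Choose $c_k\geq0$ for $k\in\mathbb Z^d$ such that $\sum c_k^2=1$ and $c_k>0$ exactly when $k\in M^*$. Define an isometry $W:L^2(\Omega)\to L^2(\mathbb R^d)$ by
$$(Wa)(\omega+k)=c_k\,a(\omega),\qquad \omega\in\Omega,\ k\in\mathbb Z^d.$$
Its range $V$ is closed and is preserved by $e_j$ for $j\in\mathbb Z^d$. So $V$ is the Fourier transform of a shift-invariant space $S$. The projection $P=WW^*$ is given by
$$(PF)(\omega+k)=c_k\sum_l c_lF(\omega+l).$$
Thus $R_kPR_l\ne0$ exactly when $k,l\in M^*$. Proposition 2 gives $I(S)=(M^*)^*=M$. ∎

### 3.2. The fiber, dimension and Gramian criteria

These criteria are stated in terms of the ordinary range function, so here we use Helson's theorem in the form given in [6, Proposition 1.5]. Write $\hat f_\omega=(\hat f(\omega+k))_{k\in\mathbb Z^d}$ for $\omega\in\Omega$. The theorem provides closed subspaces $J(\omega)\subseteq\ell^2(\mathbb Z^d)$ such that
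$$f\in S\iff \hat f_\omega\in J(\omega)\ \text{ for almost every }\omega .$$
If a countable set $\Phi$ generates $S$ under integer translations, then $J(\omega)=\overline{\operatorname{span}}\{\hat\varphi_\omega:\varphi\in\Phi\}$ almost everywhere.

Let $q_\sigma$ be the coordinate projection of $\ell^2(\mathbb Z^d)$ onto $\ell^2(\sigma+M^*)$. Then the fiber of $f^\sigma$ is $q_\sigma\hat f_\omega$. For finite $\Phi$, let $G_\Phi(\omega)$ be the Gram matrix of $(\hat\varphi_\omega)_{\varphi\in\Phi}$, and put $\Phi^\sigma=\{\varphi^\sigma:\varphi\in\Phi\}$.

**Corollary 4** ([2, Section 5.1]). *Let $\Phi$ generate $S$. Then $S$ is $M$-invariant if and only if, for all $\varphi\in\Phi$ and $\sigma\in\mathcal N$, we have $q_\sigma\hat\varphi_\omega\in J(\omega)$ almost everywhere. If $\Phi$ is finite, this is equivalent to each of the almost everywhere identities*
$$\dim J(\omega)=\sum_\sigma\dim q_\sigma J(\omega),\qquad \operatorname{rank}G_\Phi(\omega)=\sum_\sigma\operatorname{rank}G_{\Phi^\sigma}(\omega).$$

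*Proof.* The deduction is that of [2, 3]. The map $f\mapsto f^\sigma$ is bounded and commutes with translations. So (ii) holds if and only if $\varphi^\sigma\in S$ for all $\varphi\in\Phi$ and all $\sigma$. This gives the first assertion.

For finite $\Phi$, the condition says that the inclusion $J(\omega)\subseteq\bigoplus_\sigma q_\sigma J(\omega)$ is an equality almost everywhere. Since $J(\omega)$ is finite-dimensional, equality holds exactly when the dimensions agree. Finally, the rank of a Gram matrix is the dimension of the span of its vectors. ∎

### 3.3. A quantitative form

**Proposition 5.** *Let $M\supseteq\mathbb Z^d$ be a closed subgroup, and let $dm$ be the Haar probability measure on the compact group $M/\mathbb Z^d$. For every shift-invariant $S$ and every $f\in L^2(\mathbb R^d)$,*
$$\int_{M/\mathbb Z^d}\operatorname{dist}(t_mf,S)^2\,dm=\sum_{\sigma\in\mathcal N}\operatorname{dist}(f^\sigma,S)^2 .$$

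*Proof.* The operator $p_m$ is unitary and $p_mV=V$. Hence, by (2),
$$\operatorname{dist}(t_mf,S)=\operatorname{dist}(D_m\hat f,V)=\Bigl\|\sum_\sigma e_m(\sigma)\,(I-P)Q_\sigma\hat f\Bigr\|.$$
The series converges uniformly in $m$, since its tail outside a finite set $A$ has norm at most $\|\sum_{\sigma\notin A}Q_\sigma\hat f\|$. The functions $m\mapsto e_m(\sigma)$ are distinct characters of $M/\mathbb Z^d$, so they are orthonormal. Integrating the squared norms of the partial sums and passing to the limit gives $\sum_\sigma\|(I-P)Q_\sigma\hat f\|^2$, as required. ∎

For $f\in S$, the left side measures the failure of (i) and the right side measures the failure of (ii). When $M=\mathbb R^d$ and $S$ has one generator, the identity is a form of the shift-averaged least-squares error formula of Blu and Unser [4].
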